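\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frs{{\mathfrak s}}
\newcommand\frn{{\mathfrak n}}
\newcommand\fra{{\mathfrak a}}
\newcommand\frv{{\mathfrak v}}
\newcommand\Sy{{\mathsf S}}
\newcommand\Sk{{\mathsf K}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Mean curvature and $G_2$-structures on Einstein solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Fern\'andez, Fino and Manero that a left-invariant calibrated $G_2$-structure on a solvmanifold induces an Einstein metric only when this metric is flat. The proof consists of two incompatible estimates for the length of the mean curvature vector, and needs no classification, structure theory or comparison geometry. We also recover their list of rank-one Einstein solvmanifolds with a calibrated $G_2$-structure, and we prove their non-existence theorem for cocalibrated structures without using the classification.
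\end{abstract}

\maketitle

\section{Introduction}

A $G_2$-structure on a $7$-manifold is given by a $3$-form $\varphi$ which, in a suitable coframe at each point, reads
\begin{equation}\label{phi}
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\end{equation}
Declaring such coframes oriented and orthonormal defines a metric $g_\varphi$ and the $4$-form
\[
\psi=*\varphi=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\]
The cross product is defined by $\la X\times Y,Z\ra=\varphi(X,Y,Z)$. The structure is \emph{calibrated} if $d\varphi=0$ and \emph{cocalibrated} if $d\psi=0$.

Calibrated structures play the role of almost-K\"ahler structures in this geometry, so one may ask, as in the Goldberg conjecture, whether the Einstein condition forces them to be parallel. Cleyton and Ivanov \cite{CI} and Bryant \cite{Bryant} proved that it does on compact manifolds. Bryant's argument applies Stokes' theorem to the cube of the torsion $2$-form $\tau$.

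Fern\'andez, Fino and Manero \cite{FFM} treated \emph{solvmanifolds}, that is, simply connected solvable Lie groups with a left-invariant metric. Their main theorem says that if a left-invariant calibrated $G_2$-structure on such a group induces an Einstein metric, then the metric is flat. Their proof starts from the structure theory of Heber \cite{Heber} and Lauret \cite{Lauret1}, and then examines the closed $3$-forms on each $7$-dimensional Einstein solvable Lie algebra.

Later Payne \cite{Payne} showed that a calibrated $G_2$-structure with a complete Einstein metric is parallel. He integrates Bryant's identity for $d(\tau^3)$ over large geodesic balls, using geometric measure theory to handle their boundaries, and obtains a rate of volume growth that violates the Bishop--Gromov inequality. Together with the flatness of Ricci-flat homogeneous spaces \cite{AK}, this gives a second proof of the theorem of \cite{FFM}. It is the simplest earlier proof known to us.

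In Section \ref{calibrated} we show that on a Lie group no integration is needed. On left-invariant $6$-forms, $d$ is exterior multiplication by $-H^\flat$, where $H$ is the mean curvature vector. Hence Bryant's identity bounds $|H|$ from below, while the single equation for $\Ric(H,H)$ bounds it from above, and the two bounds force $\tau=0$. The idea of setting this identity against an upper bound coming from the Ricci curvature is Payne's. Our contribution is to replace volume growth by $|H|$, and the Bishop--Gromov inequality by the Cauchy--Schwarz inequality for one matrix. Flatness then follows directly, without \cite{AK}. The complete proof consists of Lemmas \ref{basic} and \ref{cube} and Theorem \ref{main}. It quotes only the general curvature formulas \eqref{nilric} and \eqref{bryant}.

The rest of the paper deals with two further statements of \cite{FFM} and is not needed for Theorem \ref{main}. At the end of Section \ref{calibrated} we determine the rank-one Einstein solvmanifolds that carry some left-invariant calibrated $G_2$-structure. In Section \ref{cocalibrated} we show that a non-flat Einstein metric on a solvmanifold is never induced by a left-invariant cocalibrated $G_2$-structure.

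\section{Preliminaries on Einstein solvmanifolds}

We identify left-invariant tensors on a Lie group with tensors on its Lie algebra $\frg$. Forms are normed so that the monomials $e^{i_1\dots i_k}$ in an orthonormal coframe are orthonormal, and endomorphisms by $|E|^2=\tr E^tE$. We write $\ad_X=\Sy_X+\Sk_X$ with $\Sy_X$ symmetric and $\Sk_X$ skew-symmetric. The \emph{mean curvature vector} $H$ is defined by $\la H,X\ra=\tr\ad_X$. It is orthogonal to $[\frg,\frg]$, and $\tr\Sy_H=|H|^2$. The following facts are classical (compare \cite{Milnor}).

\begin{lemma}\label{basic}
Let $\frg$ be a metric Lie algebra of dimension $n$.
\begin{enumerate}
\item[(i)] $d\Omega=-H^\flat\wedge\Omega$ for every $\Omega\in\Lambda^{n-1}\frg^*$.
\item[(ii)] If $A\perp[\frg,\frg]$, then $\nabla_XA=-\Sy_AX$ for all $X$, and $\Ric(A,A)=-\tr\Sy_A^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\Omega=\iota_X\vol$. Then $d\Omega=\mathcal L_X\vol=-(\tr\ad_X)\vol=-H^\flat\wedge\Omega$.

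(ii) The Koszul formula gives $\nabla_XA=-\Sy_AX$, so $\nabla_AX=\Sk_AX$ and $\nabla_AA=0$. Therefore $R(X,A)A=(\Sk_A\Sy_A-\Sy_A\Sk_A-\Sy_A^2)X$, and we take the trace.
\end{proof}

For a nilpotent metric Lie algebra $\frn$, with differential $d_\frn$ and orthonormal basis $\{e_i\}$, the Ricci formula \cite[7.38]{Besse} reads
\begin{equation}\label{nilric}
\Ric_\frn(X,X)=\tfrac12|d_\frn X^\flat|^2-\tfrac12|\ad_X|^2,\qquad \Scal_\frn=-\tfrac12m,
\end{equation}
where $m=\sum_{i<j}|[e_i,e_j]|^2=\sum_k|d_\frn e^k|^2$.

If $\frs$ is the Lie algebra of a solvmanifold, we put $\frn=[\frs,\frs]$, which is nilpotent, and $\fra=\frn^\perp$. The \emph{rank} is $\dim\fra$. The next result is used only in Theorem \ref{rankone} and Section \ref{cocalibrated}.

\begin{theorem}[{\cite[Section 4]{Heber}, \cite{Lauret1}; see also \cite{Lauret2}}]\label{structure}
A non-flat Einstein solvmanifold can be rescaled so that $\Ric=-g$. Then $\fra$ is abelian, and the operators $\Sy_B,\Sk_B$ $(B\in\fra)$ restrict to pairwise commuting derivations of $\frn$. The derivation $D=\Sy_H|_\frn$ is positive definite, and $\Ric_\frn=D-I$.
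\end{theorem}

With this normalization, Lemma \ref{basic}(ii) gives
\begin{equation}\label{traces}
\tr\Sy_B^2=|B|^2\quad(B\in\fra),\qquad \tr D=\tr D^2=|H|^2.
\end{equation}

\section{Calibrated $G_2$-structures}\label{calibrated}

The torsion of a calibrated $G_2$-structure is the $2$-form $\tau$ with $d\psi=\tau\wedge\varphi=-*\tau$. By Bryant's formula for the Ricci tensor \cite[Section 4.6, Corollary 2]{Bryant}, if $g_\varphi$ is Einstein then
\begin{equation}\label{bryant}
\Ric=-\tfrac1{14}|\tau|^2g_\varphi,\qquad d\tau=\tfrac3{14}|\tau|^2\varphi+\tfrac12*(\tau\wedge\tau).
\end{equation}
The identity in the next lemma is \cite[(4.40)]{Bryant}.

\begin{lemma}\label{cube}
If $\varphi$ is calibrated and $g_\varphi$ is Einstein, then
\[
d(\tau^3)=\tfrac67|\tau|^4\vol,\qquad |\tau^3|\le\tfrac2{\sqrt3}|\tau|^3.
\]
\end{lemma}

\begin{proof}
At each point $\tau$ lies in the Lie algebra of $G_2$, so it is conjugate to $\lambda_1e^{23}+\lambda_2e^{45}+\lambda_3e^{67}$ with $\lambda_1+\lambda_2+\lambda_3=0$. Thus $|\tau^2|^2=4\sum_{i<j}\lambda_i^2\lambda_j^2=|\tau|^4$ and $|\tau^3|=6|\lambda_1\lambda_2\lambda_3|\le6(|\tau|^2/3)^{3/2}$. Since $\tau^2\wedge\varphi=-|\tau|^2\vol$, equation \eqref{bryant} gives
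\[
d(\tau^3)=3\tau^2\wedge d\tau=3\left(-\tfrac3{14}+\tfrac12\right)|\tau|^4\vol.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $\varphi$ be a left-invariant calibrated $G_2$-structure on a $7$-dimensional solvable Lie group. If $g_\varphi$ is Einstein, then it is flat.
\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality, Lemma \ref{basic}(ii) and \eqref{bryant},
\[
|H|^4=(\tr\Sy_H)^2\le7\tr\Sy_H^2=-7\Ric(H,H)=\tfrac12|\tau|^2|H|^2,
\]
so $|H|\le|\tau|/\sqrt2$. The form $\tau^3$ is left-invariant, so Lemmas \ref{basic}(i) and \ref{cube} give
\[
\tfrac67|\tau|^4=|d(\tau^3)|=|H^\flat\wedge\tau^3|\le|H|\,|\tau^3|\le\sqrt{\tfrac23}\,|\tau|^4.
\]
As $\frac{36}{49}>\frac23$, we conclude that $\tau=0$ and $\Ric=0$.

Now Lemma \ref{basic}(ii) shows that every $A\in\fra$ has $\Sy_A=0$ and is a parallel vector field. The metric is therefore locally the product of a Euclidean factor and the nilpotent group with Lie algebra $\frn$. The latter is then Ricci-flat, hence abelian by \eqref{nilric}, hence flat.
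\end{proof}

Solvability was used only in the last paragraph, so the argument gives $\tau=0$ on any Lie group.

We turn to the supplementary statement that accompanies this theorem in \cite{FFM}, in which $\varphi$ is not required to induce the Einstein metric. Up to isometry and scaling, the $7$-dimensional non-flat Einstein solvmanifolds of rank one correspond bijectively to the $34$ nilpotent Lie algebras $\frn$ of dimension six \cite{Heber,Will}. Each is represented by an extension
\begin{equation}\label{ext}
de^i=d_\frn e^i+k_ie^{i7}\quad(1\le i\le6),\qquad de^7=0,
\end{equation}
where the $k_i$ are proportional to the eigenvalues of $D$. The $33$ extensions with $\frn$ non-abelian are listed as $\frg_1,\dots,\frg_{33}$ in \cite[Table 2]{FFM}. Five of them appear, in rescaled bases, in Table 1 below.

\begin{theorem}\label{rankone}
If a $7$-dimensional non-flat Einstein solvmanifold of rank one has a left-invariant calibrated $G_2$-structure, then up to isometry and scaling it is given by one of $\frg_1,\frg_4,\frg_9,\frg_{18},\frg_{28}$. Each of these five Lie algebras has a calibrated $G_2$-structure.
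\end{theorem}

\begin{proof}
Let $\varphi$ be calibrated. The eigenvalues of $\ad_H|_\frn$ have positive real part, so $\mathcal L_H$ is invertible on $\Lambda^2\frs^*$ and $\Lambda^3\frs^*$. Hence $\varphi=d\sigma$ with $\sigma=\mathcal L_H^{-1}\iota_H\varphi$. Let $Z\ne0$ be central in $\frn$. As in the obstruction of \cite{CF}, we use that $\iota_Z\varphi$ has rank six. Its restriction to the hyperplane $\frn$ has rank at least four and equals $-d_\frn(\iota_Z\sigma|_\frn)$. So some $\eta\in\frn^*$ satisfies $\eta(Z)=0$ and $(d_\frn\eta)^2\ne0$.

In the list of nilpotent algebras we may take $Z=e_6$. Outside the five stated cases, the forms $d_\frn e^1,\dots,d_\frn e^5$ are either all divisible by $e^1$ or all contained in $\Lambda^2\la e^1,e^2,e^3\ra$. In both situations no such $\eta$ exists.

For the converse, let $\theta_1,\theta_2,\theta_3$ be a basis of $(1,0)$-forms for a complex structure $J$ on the vector space $\frn$, and put $\rho=\re(\theta_1\wedge\theta_2\wedge\theta_3)$. If $\omega$ is a $2$-form on $\frn$ for which $\omega(X,JX)$ is definite, then $\rho-\omega\wedge e^7$ is a $G_2$-structure. Indeed, $\omega=\omega^{1,1}+\iota_Y\rho$ for some $Y\in\frn$. The shear $X\mapsto X+e^7(X)Y$ removes the second summand, and $\rho-\omega^{1,1}\wedge e^7$ has the form \eqref{phi} in a suitable basis.

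Table 1 gives $\theta_j$ and $2$-forms $\sigma_j$ with $d_\frn\sigma_1=d_\frn\sigma_2=0$ and $d_\frn\sigma_3=\rho$. By \eqref{ext},
\[
d(x_1\sigma_1+x_2\sigma_2+\sigma_3)=\rho-(x_1\omega_1+x_2\omega_2+\omega_3)\wedge e^7,
\]
where $\omega_j$ is obtained from $\sigma_j$ by multiplying each monomial $e^{ab}$ by $k_a+k_b$. On $\bigcap_{i<j}\ker\theta_i$ the form $\omega_j$ reduces to a single monomial, and $\omega_j(X,JX)$ is a non-zero multiple of $|\theta_j(X)|^2$. Choosing first $x_2$ and then $x_1$ of large modulus and suitable sign, we make $(x_1\omega_1+x_2\omega_2+\omega_3)(X,JX)$ definite, first on $\ker\theta_1$ and then on $\frn$.
\end{proof}

\section{Cocalibrated $G_2$-structures}\label{cocalibrated}

In this section $\frs=\fra\oplus\frn$ is the Lie algebra of a $7$-dimensional non-flat Einstein solvmanifold, normalized as in Theorem \ref{structure}. We put $p=\dim\frn\le6$ and $\delta=|I-D|^2$. From \eqref{nilric} and \eqref{traces},
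\begin{equation}\label{delta}
|H|^2=p-\delta,\qquad m=2\delta.
\end{equation}
Again the obstruction comes from the size of $H$. The first lemma is an elementary case of the convexity argument behind \cite{Lauret1}.

\begin{lemma}\label{size}
Let $\{e_i\}$ be an orthonormal basis of $\frn$, with structure constants $c_{ij}^k$. If $b=\operatorname{diag}(b_1,\dots,b_p)$ satisfies $b_k\ge b_i+b_j$ whenever $c_{ij}^k\ne0$, then $\delta\le|I-b|^2$. Moreover, $m<|H|^2$.
\end{lemma}

\begin{proof}
By \eqref{nilric},
\[
\tr\big((D-I)b\big)=\tfrac12\sum_{i<j,\,k}(b_k-b_i-b_j)(c_{ij}^k)^2\ge0,
\]
while $\tr((D-I)D)=0$. Thus $\la I-D,D-b\ra\ge0$, which gives $|I-b|^2\ge|I-D|^2$.

Choose the basis adapted to the descending central series $\frn=\frn^1\supset\frn^2\supset\cdots$, and let $w_i$ be the largest index with $e_i\in\frn^{w_i}$. Then $b$ may be any positive multiple of $w=\operatorname{diag}(w_i)$. If all $w_i\le3$, then $b=w/2$ gives $\delta\le p/4$. Otherwise the $w_i$ are $1,1,2,3,4$, together with one more integer between $1$ and $5$ when $p=6$. Then $b=w/3$ gives $\delta\le\frac{10}9$ if $p=5$, and $\delta\le\frac{14}9$ if $p=6$. In every case $3\delta<p$, which means $m<|H|^2$ by \eqref{delta}.
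\end{proof}

Suppose that $\varphi$ is a cocalibrated $G_2$-structure on $\frs$ inducing the Einstein metric. Lemma \ref{basic}(i), applied to $\beta\wedge\psi$, gives
\begin{equation}\label{test}
\la d\beta+H^\flat\wedge\beta,\varphi\ra=0\qquad\text{for all }\beta\in\Lambda^2\frs^*.
\end{equation}
Put $A=H/|H|$, and write $\kappa_B=\la\Sk_B\,\cdot,\cdot\ra$ for $B\in\fra$.

\begin{lemma}\label{skew}
There is a unit vector $B\in\fra$ orthogonal to $A$ with $\la\kappa_B,\iota_B\iota_A\psi\ra\ne0$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $\{e_k\}$ of $\frs$ consisting of a basis of $\fra$ that contains $A$ and a basis of $\frn$ adapted to the descending central series. Then
\[
\gamma:=\sum_ke^k\wedge de^k=\gamma_\frn-2\sum_{e_k\in\fra}e^k\wedge\kappa_{e_k},
\]
where $\gamma_\frn\in\Lambda^3\frn^*$ has components $-(c_{ij}^k+c_{jk}^i+c_{ki}^j)$. At most one of these three summands is non-zero, so $|\gamma_\frn|^2=m$.

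Let $\beta=\iota_A\varphi$. Then $\la H^\flat\wedge\beta,\varphi\ra=3|H|$ and $d\beta=\sum_kde^k\wedge(A\times e_k)^\flat$. We use the identity $\iota_{X\times Y}\varphi=X^\flat\wedge Y^\flat+\iota_Y\iota_X\psi$, which it suffices to check for $X=e_1$, $Y=e_2$ in \eqref{phi}. It gives
\[
\la d\beta,\varphi\ra=\sum_kde^k(A,e_k)+\la\gamma,\iota_A\psi\ra=-|H|+\la\gamma,\iota_A\psi\ra.
\]
So \eqref{test} becomes
\[
2\sum_{e_k\in\fra}\la\kappa_{e_k},\iota_{e_k}\iota_A\psi\ra=2|H|+\la\gamma_\frn,\iota_A\psi\ra.
\]
Since $|\iota_A\psi|=2$, the right-hand side is at least $2|H|-2\sqrt m$, which is positive by Lemma \ref{size}. The term $e_k=A$ on the left vanishes, so another term does not.
\end{proof}

\begin{theorem}\label{coclosed}
The metric of a $7$-dimensional non-flat Einstein solvmanifold is not induced by any left-invariant cocalibrated $G_2$-structure.
\end{theorem}

\begin{proof}
Suppose it is, and take $B$ as in Lemma \ref{skew}. Then the rank $r$ is at least two and $\Sk_B\ne0$. The orthogonal complement $\frv$ of $[\frn,\frn]$ in $\frn$ generates $\frn$ and is preserved by $\Sy_C$ and $\Sk_C$ for all $C\in\fra$. By \eqref{traces} the map $C\mapsto\Sy_C|_\frv$ is injective, so the commuting operators $\Sy_C$ have at least $r$ joint eigenspaces in $\frv$. The skew operator $\Sk_B$ is non-zero on one of them, which thus has dimension at least two. Hence $r+1\le\dim\frv\le7-r$, and $r$ is two or three.

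\smallskip
\emph{Rank two.} Choose a frame as in \eqref{phi} with $e_1=A$ and $e_2=B$, so that $\iota_B\varphi|_\frn=e^{46}-e^{57}$. Taking $\beta=B^\flat\wedge X^\flat$ in \eqref{test} gives
\begin{equation}\label{two}
\la(|H|-\ad_A)e_3,X\ra=\la d_\frn X^\flat,e^{46}-e^{57}\ra\qquad(X\in\frn).
\end{equation}
The right-hand side vanishes for $X\in\frv$. The operator $|H|-\ad_A$ preserves $[\frn,\frn]$, and it is invertible on $\frn$ because $\Sy_A|_\frn$ is positive definite with trace $|H|$. Hence $e_3\in[\frn,\frn]$, and $[\frn,\frn]$ has dimension one or two.

We claim that $[\frn,\frn]$ is central and $\delta\le\frac12$. If it is a line, then it is central, and we apply Lemma \ref{size} with $b=\frac34$ on $\frv$ and $b=\frac32$ on $[\frn,\frn]$.

If it is a plane, write $\frv=P\oplus\R Y$, where $\Sk_B$ rotates the plane $P$ and kills $Y$. For any $Z\in\frn$ killed by $\Sk_B$, the space $[Z,P]$ is zero or a plane rotated by $\Sk_B$. This applies to $Y$ and to $Z\in[P,P]$. If $[Y,P]=0$, then $Y$ is central, and $[\frn,\frn]$ has dimension at most one or at least three according as $[[P,P],P]$ vanishes or not. So $[\frn,\frn]=[Y,P]$. Its proper $\Sk_B$-invariant subspaces $[P,P]$ and $[\frn,[\frn,\frn]]$ must vanish. We apply Lemma \ref{size} with $b=\frac34,\frac12,\frac54$ on $P$, $\R Y$, $[\frn,\frn]$ respectively, and the claim follows.

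By \eqref{delta} we now have $|H|^2\ge\frac92$ and $|d_\frn e^3|^2\le m\le1$. Since $e_3$ is central in $\frn$, \eqref{nilric} gives $\la De_3,e_3\ra=1+\frac12|d_\frn e^3|^2\le\frac32$. Putting $X=e_3$ in \eqref{two}, we obtain
\[
\sqrt2\le|H|-\frac{\la De_3,e_3\ra}{|H|}=\la d_\frn e^3,e^{46}-e^{57}\ra\le\sqrt2\,|d_\frn e^3|\le\sqrt2.
\]
Equality holds throughout. So $d_\frn e^3=(e^{46}-e^{57})/\sqrt2$ and $|d_\frn e^3|^2=m$, whence $[\frn,\frn]=\R e_3$. The derivation $\Sk_B$ therefore kills $e_3$ and preserves the self-dual form $e^{46}-e^{57}$ on $\la e_4,\dots,e_7\ra$. Consequently the self-dual part of $\kappa_B$ is a multiple of this form, and $\kappa_B$ is orthogonal to $\iota_B\iota_A\psi=-e^{47}-e^{56}$. This contradicts the choice of $B$.

\smallskip
\emph{Rank three.} Here $\frn=\frv$ is abelian, with three joint eigenspaces of dimensions $2,1,1$. Regard their weights as vectors $\alpha,\alpha',\alpha''\in\fra$. Then $H=2\alpha+\alpha'+\alpha''$, and $\sqrt2\alpha,\alpha',\alpha''$ are orthonormal by \eqref{traces}. Taking $\beta\in\Lambda^2\fra^*$ in \eqref{test} shows that $\varphi|_\fra=0$. As $G_2$ is transitive on orthonormal triples on which $\varphi$ vanishes, we may assume that $(\sqrt2\alpha,\alpha',\alpha'')=(e_1,e_2,e_4)$ in \eqref{phi}.

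Let $X,Y\in\frn$ be unit vectors of weights $e_2,e_4$, so that $dX^\flat=-e^2\wedge X^\flat$ and $dY^\flat=-e^4\wedge Y^\flat$. For $C\in\fra$, the choices $\beta=X^\flat\wedge C^\flat$, $Y^\flat\wedge C^\flat$ and $X^\flat\wedge Y^\flat$ in \eqref{test} give
\[
\varphi(\sqrt2e_1+e_4,X,C)=0,\qquad\varphi(\sqrt2e_1+e_2,Y,C)=0,\qquad\varphi(e_1,X,Y)=0.
\]
The first two conditions say that
\[
X=x(e_3+\sqrt2e_6)+x'e_7,\qquad Y=y(\sqrt2e_6-e_5)+y'e_7
\]
for some real $x,x',y,y'$. The third says that $xy'=x'y$, so $(y,y')=t(x,x')$ with $t\ne0$. But then $\la X,Y\ra=t(2x^2+x'^2)\ne0$, although $X$ and $Y$ have different weights. This contradiction completes the proof.
\end{proof}

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}\hline
 & $(d_\frn e^1,\dots,d_\frn e^6)$ and $(k_1,\dots,k_6)$ & $(\theta_1,\theta_2,\theta_3)$ and $(\sigma_1,\sigma_2,\sigma_3)$\\\hline
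$\frg_1$ & $(0,0,e^{12},e^{13},e^{14}+e^{23},e^{34}-e^{25})$ & $(e^1+ie^3,\ e^2-ie^4,\ e^5-ie^6)$\\
 & $(1,2,3,4,5,7)$ & $(e^{13},\ e^{24}+e^{15},\ \frac12(e^{16}+e^{35})-e^{56})$\\\hline
$\frg_4$ & $(0,0,e^{12},e^{13},e^{14}+e^{23},e^{15}+e^{24})$ & $(e^1+ie^2,\ e^3+ie^4,\ e^5-i(e^6-e^4))$\\
 & $(1,2,3,4,5,6)$ & $(e^{12},\ e^{34}-e^{25},\ e^{45}+e^{56})$\\\hline
$\frg_9$ & $(0,0,0,e^{12},e^{14}-e^{23},e^{15}+e^{34})$ & $(e^1+ie^3,\ e^2+ie^4,\ e^5-ie^6)$\\
 & $(6,11,12,17,23,29)$ & $(e^{13},\ e^{24},\ \frac12(e^{26}+e^{45})+e^{56})$\\\hline
$\frg_{18}$ & $(0,0,0,e^{12},e^{13}-e^{24},e^{14}+e^{23})$ & $(e^1+ie^2,\ e^3+ie^4,\ e^6+ie^5)$\\
 & $(1,1,2,2,3,3)$ & $(e^{12},\ e^{34}+e^{25},\ e^{56})$\\\hline
$\frg_{28}$ & $(0,0,0,0,e^{13}-e^{24},e^{14}+e^{23})$ & $(e^1+ie^2,\ e^3+ie^4,\ e^6+ie^5)$\\
 & $(1,1,1,1,2,2)$ & $(e^{12},\ e^{34},\ e^{56})$\\\hline
\end{tabular}

\medskip
{\bf Table 1.} The Lie algebras and forms used in Theorem \ref{rankone}.
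\end{center}

\end{document}
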